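# Onset of multistability on open nonlinear quantum graphs: Topology and arithmetic of the critical flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider stationary scattering for the cubic nonlinear Schrödinger equation on metric graphs and study the critical incoming flow $I_c(k)$ at which uniqueness is first lost. Gnutzmann and Waltner estimated $I_c\propto k^{5/2}$ for a single interval and left graphs with topological resonances open. We prove a dichotomy that covers every open graph. On trees with at most one dead end, $I_c$ grows at least like $k^2$. On all other graphs, $I_c$ is exponentially small for repulsive interaction and $o(k^{5/3})$ for attractive interaction. For attractive rings with $m\ge3$ leads and badly approximable lengths, its exact order is $k^{1-2/(m-1)}$. For the Y-graph we obtain the leading asymptotics of $I_c$ in the repulsive case. In the attractive case we find the exact flow above which arbitrarily intense solutions exist, in terms of the Markov constant of the length ratio.

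## I. INTRODUCTION

Metric graphs carrying the nonlinear Schrödinger equation (NLSE) are models for networks of Kerr fibers and for condensates in branched traps [1]. One incoming wave may give rise to several stationary scattering states, which is known as multistability. Gnutzmann and Waltner [2] used canonical perturbation theory to estimate its onset for an interval with one lead and found a critical flow of order $k^{5/2}/(|g|\ell^{1/2})$. They explained why narrow resonances obstruct that method on other graphs, and posed the Y-graph and the ring with two leads as open problems. Here we bound the critical flow on every open graph and obtain sharp results for these two examples. No perturbative truncation is made.

Multistability at narrow resonances of a network was observed numerically in [3], and the topological origin of the resonances was studied in [4]. Trees with at most one dead end were singled out by Colin de Verdière and Truc [5] as the graphs with a resonance gap. Serra and Tentarelli [6] showed that these trees have no embedded nonlinear bound states, and constructed such states on other graphs for special lengths. The single Kerr slab is treated in [7–9], and Kerr scattering near a bound state in the continuum in [10,11]. Diophantine properties of lengths enter the standing waves of the double-bridge graph [12] and the spectral gaps of linear lattices [13]. The idea of matching a large elliptic wave to a small remainder is used in [14]. To our knowledge, bounds on the critical flow of a general graph have not been given before.

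The rest of this section states the results and collects the exact solutions on one bond. Section II treats general graphs. Section III considers the interval, rings and chains, and the Y-graph. Section IV lists open questions, and two derivations are deferred to the appendices.

### A. The NLSE on open metric graphs

Let $G$ be a finite connected graph with at least one bond and at least one lead. On the bonds, of lengths $\ell_e$, the wave function satisfies

$$-\phi''+g|\phi|^2\phi=k^2\phi ,\tag{1}$$

and on the leads it satisfies the linear equation. We scale to $g=\pm1$. For a general coupling, all flows below are to be divided by $|g|$.

A vertex of degree one is a *dead end* and carries a Dirichlet condition. At every other vertex, $\phi$ is continuous and its outward derivatives sum to zero. Two bonds that meet at a vertex of degree two are merged.

On lead $j$ we write $\phi_j=k^{-1/2}(a_je^{-ikx}+b_je^{ikx})$. With $u_j=\phi_j(0)$ and $q_j=\phi_j'(0)$, the incoming flow is

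$$I=\sum_j|a_j|^2=\frac1{4k}\sum_j|ku_j+iq_j|^2 .\tag{2}$$

Current conservation gives $\sum_j|b_j|^2=I$, so

$$k^2|u_j|^2+|q_j|^2\le4kI .\tag{3}$$

The *critical flow* $I_c(k)$ is the infimum of the flows of those inputs $(a_j)$ that admit at least two solutions. As in the estimate of [2], multistability means coexistence of stationary solutions. We do not address their dynamical stability.

We write $\|\phi\|$ for the maximum of $|\phi|$ over the bonds and $\langle x\rangle$ for the distance from $x$ to $\mathbb Z$. Positive constants $c,C$ depend only on the metric graph and may change from line to line. The notation $x\asymp y$ means $cy\le x\le Cy$.

### B. Main results

A *trap* is a simple cycle of bonds, or a simple path of bonds joining two dead ends. Thus $G$ has no trap exactly when it is a tree with at most one dead end. For a trap $\mathcal T$ put

$$\Delta(k)=\inf_{K\ge2k}\;K\max_{e\in\mathcal T}\operatorname{dist}(K\ell_e,2\pi\mathbb Z).\tag{4}$$

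By almost periodicity, the values of $K$ at which the maximum lies below any given positive number have bounded gaps. Hence $\Delta(k)=o(k)$ for all lengths.

Let $G'$ be the compact graph formed by the bonds outside $\mathcal T$. It has Dirichlet conditions at the dead ends of $G$ and standard conditions elsewhere. Let $k_n^2$ be its linear eigenvalues, and put $d(k)=\min\{1,\min_n|k-k_n|\}$. If $G'$ is empty, put $d=1$.

**Theorem 1.** *The following hold for all sufficiently large $k$.*

*(a) If $G$ has no trap, every input with $I\le ck^2$ has exactly one solution. The exponent 2 is optimal in this class of graphs.*

*(b) If $G$ has a trap and $g>0$, then $I_c(k)\le e^{-ck}$.*

*(c) If $G$ has a trap and $g<0$, then $I_c(k)\le Ck(1+\Delta)^{2/3}=o(k^{5/3})$. If also $d(k)\ge k^{-1/4}$, then $I_c(k)\le C\Delta^2/(kd^2)$.*

A *chain* consists of a trap with $m\ge2$ bonds and one lead at each vertex that is not a dead end. The Y-graph and the ring with two leads are the chains with $m=2$. The lengths have *exponent* $\mu$ if

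$$\max_e\langle n\ell_e/\ell_1\rangle\ge c\,n^{-\mu}\qquad(n=1,2,\dots).\tag{5}$$

They are *badly approximable* if (5) holds with $\mu_0=1/(m-1)$. Almost all lengths satisfy (5) for every $\mu>\mu_0$ [15].

**Theorem 2.** *Let $G$ be a chain with $g<0$ and badly approximable lengths. Then*

$$I_c(k)\asymp k^{1-2/(m-1)} .$$

*This holds for all large $k$ if $m\ge3$, and for $k$ outside a set of density zero if $m=2$. For $m\ge3$ and almost all lengths, $I_c(k)=k^{1-2/(m-1)+o(1)}$.*

**Theorem 3.** *Let $G$ be the Y-graph with bond lengths $\ell_1\le\ell_2$, and put $\alpha=\ell_2/\ell_1$.*

*(a) Let $g>0$, and let $\alpha$ be irrational with $\ln\langle n\alpha\rangle=o(n)$. Then, as $k\to\infty$,*

$$I_c(k)=128\,k^3e^{-2\sqrt2\,k\ell_1}\,(1+o(1)).\tag{6}$$

*(b) Let $g<0$ and let $k>0$ be arbitrary. Put*

$$I_\infty=\frac{2\varpi^4\nu^2\,k}{k^2\ell_1^2\ell_2^2+4(\ell_1+\ell_2)^2},\qquad \nu=\liminf_{n\to\infty}n\langle n\alpha\rangle ,\tag{7}$$

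*where $\varpi=\int_0^\pi(1+\sin^2t)^{-1/2}dt=2.622\ldots$ is the lemniscate constant. Every input with $I>I_\infty$ has infinitely many solutions, with unbounded $\|\phi\|$. For each $I<I_\infty$ the solutions are uniformly bounded.*

### C. Wave functions on one bond

Put $W(u)=k^2u^2-gu^4/2$. The quantities $H=|\phi'|^2+W(|\phi|)$ and $J=\operatorname{Im}\bar\phi\phi'$ are constant on a bond. The intensity $w=|\phi|^2$ obeys

$$w'^2=4w\,(H-k^2w+gw^2/2)-4J^2 .$$

Suppose that $w$ oscillates between two roots $w_-\le w_+$ of this cubic, as it always does for $g<0$. The third root is $2k^2/g-w_+-w_-$. Factorizing gives the solutions of [1,2] in the form

$$w=w_-\cos^2\vartheta+w_+\sin^2\vartheta,\qquad \vartheta'=\Omega=\Big[k^2-\tfrac g2(w+w_-+w_+)\Big]^{1/2}.\tag{8}$$

The constant $H$ and the period $\tau$ of $w$ are

$$H=k^2(w_++w_-)-\tfrac g2(w_+^2+w_+w_-+w_-^2),\qquad \tau=\int_0^\pi\frac{d\vartheta}{\Omega}.\tag{9}$$

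### D. Real solutions

Let $S(x;p)$ be the solution of (1) with $S(0)=0$ and $S'(0)=p\ge0$. It is periodic unless $g>0$ and $p\ge k^2/\sqrt2$. In the periodic case $w_-=0$, $S=\sqrt{w_+}\sin\vartheta$, and $\tau$ is the spacing of the nodal points.

We write $p=P(\tau)$ for the slope belonging to a given spacing. Appendix A shows that for $g<0$

$$P(\tau)=\tau^{-2}Q(k^2\tau^2),\qquad Q(0)=\sqrt2\,\varpi^2 ,\tag{10}$$

where $Q$ is positive and analytic on $[0,\pi^2)$. For $g>0$ and $k\tau>\pi$,

$$P(\tau)=\frac{k^2}{\sqrt2}-16\sqrt2\,k^2e^{-\sqrt2k\tau}(1+o(1)),\qquad P'(\tau)\ge ck^3e^{-\sqrt2k\tau},\tag{11}$$

where $o(1)$ refers to $k\tau\to\infty$. In this case also $P'\le Ck^3$ for $k\tau\ge2\pi$.

Near $x=0$ the inverse of $S$ is $X(u;p)=\int_0^u(p^2-W(s))^{-1/2}ds$. As long as $|W|\le\frac34p^2$ on the range of integration, we have $|X|\le2|u|/p$ and $|\partial_pX|\le8|u|/p^2$.

**Lemma 1.** *Consider a bond of length $\ell$ and an integer $n$, with $n\ge3k\ell/2\pi$ if $g<0$ and $n=2$ if $g>0$. Let $\Lambda=k+n$ be large, and let $u_\pm$ be real with $|u_\pm|\le\sqrt\Lambda$. Then*

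$$n\tau=\ell+X(u_-;p)-X(u_+;p),\qquad p=P(\tau),\tag{12}$$

*has a unique solution with $|n\tau/\ell-1|\le\frac1{10}$. It is continuous in $u_\pm$, and $p\asymp\Lambda^2$. For $g<0$, also $|p-P(\ell/n)|\le C\max|u_\pm|$.*

*Proof.* On this range of $\tau$ we have $P\asymp\Lambda^2$ and $|P'|\le C\Lambda^3$, while $|W|\le C\Lambda^3$. So the right side of (12) equals $\ell+O(\Lambda^{-3/2})$ and has $\tau$-derivative $O(\Lambda^{-1/2})$. The contraction principle applies. For $g<0$ we have $n\asymp\Lambda$, so $|\tau-\ell/n|\le C\Lambda^{-3}\max|u_\pm|$, which gives the last claim. ∎

The corresponding wave function is $S(x+X(u_-;p);p)$. At $x=0$ it has value $u_-$ and slope $\sqrt{p^2-W(u_-)}$. At $x=\ell$ it has value $(-1)^nu_+$ and slope $(-1)^n\sqrt{p^2-W(u_+)}$.

## II. WAVE SCATTERING FROM GENERAL GRAPHS

### A. A low-intensity solution

Let $\Gamma$ be a compact graph with Dirichlet conditions at some vertices of degree one. A *solution with sources* $f_v$ is a continuous function that satisfies (1) and the Dirichlet conditions, and whose outward derivatives sum to $f_v$ at every other vertex $v$. The following lemma is proved in Appendix B. Its first part holds even at resonance.

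**Lemma 2.** *Let $k$ be large and $0<f\le ck^{3/2}$. There is a radius $0<R\le Cf^{1/3}$ such that no solution with sources $|f_v|\le f$ has $\|\phi\|=R$. Moreover, for any $f\ge0$, every solution with $|f_v|\le f$ satisfies*

$$kd(k)\,\|\phi\|\le C\,(\|\phi\|^3+f),\tag{13}$$

*where $d(k)$ is formed with the spectrum of $\Gamma$.*

An excluded radius produces a solution inside it. Indeed, solutions with sources are the fixed points of the compact map

$$\phi\mapsto(1-\partial^2)^{-1}\Big[(k^2+1)\phi-g|\phi|^2\phi-\sum_vf_v\delta_v\Big]$$

on the real or complex continuous functions on $\Gamma$. Let the sources be bounded continuous functions of $\phi$ and $t\in[0,1]$ on the ball $\|\phi\|\le R$, and let them be linear in $\phi$ at $t=0$. Suppose that no solution has $\|\phi\|=R$ for any $t$. At $t=0$ the map is odd, so the Leray–Schauder degree is odd by Borsuk's theorem [16]. By homotopy invariance there is a solution with $\|\phi\|<R$ at $t=1$. We call this the *degree argument*.

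Apply it to the bonds of $G$, with

$$f_v=-\sum_{j\text{ at }v}\big(ik\phi(v)-2i\sqrt k\,ta_j\big).$$

The solutions are exactly the scattering solutions with input $ta$. By (3), their sources obey $|f_v|\le C\sqrt{kI}$. This proves the following statement, which is trivial for $I=0$.

**Corollary.** *For large $k$, on any graph, every input with $I\le ck^2$ has a solution with $\|\phi\|\le C(kI)^{1/6}$.*

### B. Trees with at most one dead end

We begin with an estimate valid on any graph. Let $\chi$ be the difference of two solutions with the same input, both bounded by $\zeta\sqrt k$ on the bonds. Then $\chi''+k^2\chi=h$ on the bonds, with $|h|\le3k\zeta^2\|\chi\|$. On the leads, $\chi=t_je^{ikx}$. Integrating $(\operatorname{Im}\bar\chi\chi')'=\operatorname{Im}\bar\chi h$ over the bonds gives $k\sum_j|t_j|^2\le\int|\chi||h|$. Hence

$$|t_j|\le C\zeta\|\chi\| .\tag{14}$$

Now let $G$ have no trap. Root it at its dead end, or at any vertex if there is none. Put $\mathcal N=(|\phi'|^2+k^2|\phi|^2)^{1/2}$. By the matching conditions, the value of $\mathcal N$ at the far end of a bond is at most the sum of its values on the edges leading further from the root.

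While $|\phi|\le k$ we have $\frac12\mathcal N^2\le H\le\frac32\mathcal N^2$. So if $\mathcal N\le k^2/2$ at one end of a bond, it grows by at most a factor $\sqrt3$ along that bond. Start from (3) and move inward from the leads. For $I\le ck^2$ this gives $\mathcal N\le C\sqrt{kI}$ everywhere, for *every* solution. We may therefore take $\zeta=C\sqrt I/k$.

The same induction applies to $\chi$, for which $|\mathcal N'|\le|h|$. Together with (14) it gives

$$\|\chi\|\le C(\zeta+\zeta^2)\|\chi\| .$$

Thus $\chi=0$ if $I\le ck^2$ with $c$ small. Existence follows from the Corollary. This proves Theorem 1(a), apart from the optimality of the exponent, which is shown in Sec. III A.

### C. Graphs with a trap

We construct a real solution that is large on the trap and small on the leads. Orient $\mathcal T$ and choose an even integer $n_e$ for each of its bonds.

- For $g>0$ take $n_e=2$.
- For $g<0$ fix $F$ with $\Delta<F\le k$. Choose $K\ge2k$ and even $n_e$ with $K|K\ell_e-\pi n_e|\le F$. Then $|\ell_e/n_e-\pi/K|\le CF/K^3$, and (10) gives $|P(\ell_e/n_e)-P(\pi/K)|\le CF$.

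Prescribe real values $u_v$ at the vertices of $\mathcal T$, with $|u_v|\le\sqrt k$ and with $u_v=0$ at dead ends. Lemma 1 gives a continuous solution on $\mathcal T$ with these values. At a vertex where $e$ ends and $e'$ begins, its two outward derivatives sum to

$$D_v=\sqrt{p_{e'}^2-W(u_v)}-\sqrt{p_e^2-W(u_v)},$$

so that $|D_v|\le2|p_{e'}-p_e|$. By (11) and Lemma 1,

$$|D_v|\le\begin{cases}e^{-ck}&\text{if }g>0,\\ C\,(F+\max_{v'}|u_{v'}|)&\text{if }g<0.\end{cases}\tag{15}$$

It remains to absorb these defects. We look for a real solution $\phi$ on $G'$ and couple it to the trap as follows.

- At a vertex shared by $\mathcal T$ and $G'$, put $u_v=\phi(v)$ and $f_v=-D_v$. All other sources on $G'$ vanish.
- At any other vertex of $\mathcal T$, put $u_v=0$. Unless it is a dead end, this vertex carries a lead, and we give one such lead the derivative $q_j=-D_v$.
- All remaining leads have $q_j=0$.

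A solution on $G'$ with $\|\phi\|\le R\le\sqrt k$ then extends to a scattering solution on $G$. Its amplitude on the trap is at least $ck$, and by (2) its flow satisfies

$$I\le C\Big(kR^2+k^{-1}\max_v|D_v|^2\Big).\tag{16}$$

If $G'$ is empty there is nothing to solve, and (16) holds with $R=0$. Otherwise we use the degree argument with sources $-tD_v$. Only an excluded radius is needed.

*Repulsive case.* Take $f=e^{-ck}$ in Lemma 2. Then $R$, and hence $I$, is exponentially small.

*Attractive case, any large $k$.* Take $F=1+\Delta$ and $f=C_1F$. Lemma 2 gives $R\le C(C_1F)^{1/3}$. If $C_1$ is a large enough constant, (15) ensures $|D_v|\le f$ on the ball of radius $R$. Then (16) gives $I\le CkF^{2/3}$.

*Attractive case, $d\ge k^{-1/4}$.* Take $R=C_2F/(kd)$. A solution with $\|\phi\|=R$ would satisfy $kdR\le C(R^3+F+R)$, by (13) and (15). Here $kd\to\infty$ and $R^2/(kd)\le C_2^2k^{-1/4}\to0$, so $kdR\le2CF$. This is impossible for $C_2>2C$. Hence $I\le CF^2/(kd^2)$, and we let $F$ decrease to $\Delta$.

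In each case $I=o(k^2)$. The Corollary supplies a solution with the same input and amplitude $O(\sqrt k)$, which differs from the one just constructed. This proves Theorem 1(b) and (c). ∎

## III. WAVE SCATTERING FROM BASIC GRAPH STRUCTURES

### A. Nonlinear interval connected to one or several leads

Let one bond of length $\ell$ have a dead end at $x=0$ and $N$ equally fed leads at $x=\ell$. Up to a global phase the solution is $S(x;p)$, and

$$4kI=Nk^2S(\ell)^2+S'(\ell)^2/N .$$

We use $w_+$ as the parameter. Multistability occurs when $I(w_+)$ fails to be injective. Put $\vartheta=\vartheta(\ell)$. Differentiating $\ell=\int_0^{\vartheta}dt/\Omega$ gives, for $w_+=o(k^2)$,

$$\frac{d\vartheta}{dw_+}=-\frac{3g\ell}{8k}(1+o(1)).\tag{17}$$

For $N\ge2$ we have $I=\frac14kw_+(N\sin^2\vartheta+N^{-1}\cos^2\vartheta)(1+o(1))$. If $C_0$ is large, $\vartheta$ runs through a full period on $C_0k\le w_+\le2C_0k$. The bracket then drops by a factor $N^2\ge4$, while $w_+$ at most doubles. So $I$ is not monotonic, and $I_c\asymp k^2$. This completes Theorem 1(a).

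For $N=1$ we have $4kI=p^2+gS(\ell)^4/2$. Together with (3), this shows that all solutions with $I=O(k^{5/2})$ have $w_+=O(k^{3/2})$. In that range $I=\frac14kw_+(1+o(1))$, and (17) gives

$$\frac{dI}{dw_+}=\frac k4\Big[1-\frac{3\ell w_+^2}{4k^3}\sin^3\vartheta\cos\vartheta+o(1)\Big].$$

The maximum of $\sin^3\vartheta\cos\vartheta$ is $3\sqrt3/16$, and it is attained in every $w_+$-interval of length $Ck$. Therefore

$$I_c(k)=2\cdot3^{-5/4}\,k^{5/2}\ell^{-1/2}(1+o(1)).$$

This makes the estimate of [2] rigorous. The constant is implicit in the perturbative derivative computed there.

### B. Rings and chains

Let $G$ be a chain, and put $s(k)=\max_e|\sin k\ell_e|$.

#### 1. Uniqueness of small solutions

For either sign of $g$, each input has at most one solution with

$$\|\phi\|\le c\sqrt k\,s(k).\tag{18}$$

To see this, let $\chi$ and $\zeta\le1$ be as in Sec. II B. Every vertex is a dead end or carries a lead. So (14) and variation of constants give, on each bond,

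$$\chi=B_e\sin kx+O(\zeta\|\chi\|),\qquad \chi'/k=B_e\cos kx+O(\zeta\|\chi\|).$$

At the far end this yields $|B_e\sin k\ell_e|\le C\zeta\|\chi\|$. Since $1-|\cos y|\le|\sin y|$, it also yields $|B_e\cos k\ell_e|=|B_e|+O(\zeta\|\chi\|)$.

The matching conditions now show that all $|B_e|$ equal $\|\chi\|$ up to $O(\zeta\|\chi\|)$. Hence $s(k)\|\chi\|\le C\zeta\|\chi\|$, which proves the claim.

#### 2. Exclusion of large solutions

Let $g<0$, and assume (5) with $\mu\le1$. Rounding $t\ell_1$ to the nearest integer shows that

$$\max_e\langle t\ell_e\rangle\ge ct^{-\mu}\qquad\text{for large real }t .\tag{19}$$

Let $\eta$ be small and put $\epsilon=\eta k^{-\mu}$. We claim that every solution with $I\le k\epsilon^2/4$, real or complex, has $\|\phi\|\le C\eta$.

By (3), $|\phi|\le\epsilon$ at all vertices and $|q_j|\le k\epsilon$. Let $p$ be the largest value of $|\phi'|$ at the end of a bond. Conservation of $H$ and the matching conditions give $\sqrt{H_e}=p+O(k\epsilon)$ on every bond. If $p\le C_1k\epsilon$ for a large constant $C_1$, then $\|\phi\|\le C\epsilon$ and we are done.

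Otherwise define $A>0$ by $W(A)=p^2$, and put $K^2=k^2+A^2$. Then $p\asymp AK$ and $H_e\asymp p^2$. On each bond $w_-\le\epsilon^2$, and (9) gives $w_+\asymp A^2$ and

$$W(\sqrt{w_+})-W(A)=O(pk\epsilon+K^2\epsilon^2).$$

The derivative of $W(\sqrt w)$ is $k^2+w\asymp K^2$. Hence $w_-+|w_+-A^2|\le Ck\epsilon$.

Let $\tau\asymp1/K$ be the period (9) for $(w_-,w_+)=(0,A^2)$. Since $\Omega\asymp K$ and $|\partial\ln\Omega/\partial w_\pm|\le C/K^2$, the period on bond $e$ is

$$\tau_e=\tau\,\big(1+O(k\epsilon/K^2)\big).$$

At both ends of the bond, (8) gives $|\sin\vartheta|\le C\epsilon/A$. So $\ell_e=n_e\tau_e+O(\epsilon/AK)$ with an integer $n_e\le CK$. Inserting $t=1/\tau$ in (19), we find

$$cK^{-\mu}\le\max_e|\ell_e/\tau-n_e|\le C\epsilon\Big(\frac1A+\frac kK\Big).$$

Because $\mu\le1$ and $K\ge k$, we have $\epsilon k/K\le\eta K^{-\mu}$. For small $\eta$ the last term is absorbed on the left. What remains is

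$$A\le C\eta(K/k)^\mu\le C\eta(1+A/k).$$

Thus $A\le C\eta$, as claimed.

#### 3. The critical flow

Choose $\eta=c\min\{1,\sqrt k\,s(k)\}$. All solutions with $I\le k\epsilon^2/4$ then obey (18), so

$$I_c(k)\ge c\,k^{1-2\mu}\min\{1,k\,s(k)^2\}.\tag{20}$$

For the upper bound, Dirichlet's theorem [15] gives an integer $1\le n\le k$ with $\max_e\langle n\ell_e/\ell_1\rangle\le Ck^{-\mu_0}$. By (5), $n\ge ck^{\mu_0/\mu}$. Take $K=2\pi jn/\ell_1$, with $j$ the least integer for which $K\ge2k$. Then $K\le Ck$ and $j\le Ck^{1-\mu_0/\mu}$, so $\Delta\le Ck^{2-\mu_0-\mu_0/\mu}$. Since $G'$ is empty, Theorem 1(c) gives

$$I_c(k)\le Ck^{3-2\mu_0-2\mu_0/\mu}.\tag{21}$$

Let $\mu=\mu_0$. If $m\ge3$, then (19) gives $ks^2\ge c$. If $m=2$, the inequality $ks^2\ge1$ fails only on a set of density zero. In both cases (20) and (21) match.

For almost all lengths and $m\ge3$, use $s\ge ck^{-\mu}$ in (20) and let $\mu$ decrease to $\mu_0\le\frac12$. This proves Theorem 2. ∎

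### C. The Y-graph

Measure $x$ from the dead ends, so that $\phi_e=e^{i\gamma_e}S(x;p_e)$. The data on the lead are

$$u=\phi_1(\ell_1)=\phi_2(\ell_2),\qquad q=\phi_1'(\ell_1)+\phi_2'(\ell_2).$$

If $u\ne0$, the solution is real up to a global phase. If $u=0$, the two phases are independent, so the Y-graph also has genuinely complex solutions.

We have $|\phi_e'(\ell_e)|^2=p_e^2-W(|u|)$. When $W(|u|)\ge0$, this implies

$$|p_1-p_2|\le\big||\phi_1'(\ell_1)|-|\phi_2'(\ell_2)|\big|\le|q| .\tag{22}$$

#### 1. Repulsive interaction

Put $\varepsilon=e^{-\sqrt2k\ell_1}$. For the upper bound take $p_e=P(\ell_e)$. Then $u=0$ and $q=-e^{i\gamma_1}p_1-e^{i\gamma_2}p_2$. Every $q$ with $p_2-p_1<|q|<p_1+p_2$ arises from two mirror-image triangles, and hence from two solutions. By (11),

$$I_c\le\frac{(p_2-p_1)^2}{4k}=128k^3\varepsilon^2(1+o(1)).$$

For the lower bound fix $0<\eta<1$, and consider a solution with $I\le128(1-\eta)^2k^3\varepsilon^2$. By (3) and (22),

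$$|u|\le Ck\varepsilon,\qquad |p_1-p_2|\le(1-\eta)\,16\sqrt2\,k^2\varepsilon .\tag{23}$$

Suppose that $\max_ep_e>\sqrt\varepsilon$, so that both slopes exceed $\sqrt\varepsilon/2$. A slope $p_e\ge k^2/\sqrt2$ would give $|u|\ge k\tanh(k\ell_e/\sqrt2)$, contrary to (23). So both waves are periodic.

The bound $|X|\le2|u|/p_e$ shows that their nodal spacings are

$$\tau_e=\ell_e/n_e+O(k\sqrt\varepsilon),\qquad 1\le n_e\le Ck .$$

The hypothesis on $\alpha$ then gives $|\tau_1-\tau_2|\ge e^{-o(k)}$.

Choose $\delta>0$ such that no number $\ell_e/n$, other than $\ell_1/1$, lies within $3\delta$ of $\ell_1$. There are two cases.

- If $n_1\ge2$ or $\ell_2/n_2<\ell_1$, the interval between $\tau_1$ and $\tau_2$ contains a subinterval of length at least $e^{-o(k)}$ lying below $\ell_1-\delta$. The bound on $P'$ in (11) gives $|p_1-p_2|\ge\varepsilon\,e^{\sqrt2\delta k-o(k)}$.
- Otherwise $\tau_1=\ell_1+o(1/k)$ and $\tau_2\ge\ell_1+2\delta$. Then (11) gives $|p_1-p_2|=16\sqrt2\,k^2\varepsilon(1+o(1))$.

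Both cases contradict (23) for large $k$. Hence $p_e\le\sqrt\varepsilon$, and $\|\phi\|$ is exponentially small. The hypothesis on $\alpha$ also gives $s(k)\ge e^{-o(k)}$. So (18) holds and the solution is unique. Since $\eta$ is arbitrary, Theorem 3(a) follows. ∎

#### 2. Attractive interaction

Fix $k$, and consider real solutions with bounded $u$ and $p_1,p_2\to\infty$. Suppose that the slopes $\phi_e'(\ell_e)$ have signs $\sigma_1=1$ and $\sigma_2=-1$. For some integers $n_e$,

$$\ell_e=n_e\tau_e+\sigma_eX(u;p_e),\qquad X(u;p_e)=u/p_e+O(p_e^{-3}).$$

By (10), $p_e=Q(0)\tau_e^{-2}+Q'(0)k^2+O(\tau_e^2)$. Eliminating $\tau_e$ gives

$$p_e=Q(0)\frac{n_e^2}{\ell_e^2}+Q'(0)k^2+\frac{2\sigma_eu}{\ell_e}+o(1).$$

Since $q=p_1-p_2+o(1)$, we obtain, uniformly for bounded $u$,

$$q=V+\beta u+o(1),\qquad V=Q(0)\Big(\frac{n_1^2}{\ell_1^2}-\frac{n_2^2}{\ell_2^2}\Big),\qquad\beta=\frac2{\ell_1}+\frac2{\ell_2}.\tag{24}$$

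Minimizing over real $u$ gives

$$\min_u\frac{k^2u^2+(V+\beta u)^2}{4k}=\frac{kV^2}{4(k^2+\beta^2)}.\tag{25}$$

Along sequences with bounded $V$ we have

$$V=\frac{2Q(0)}{\ell_1\ell_2}\,n_1(n_1\alpha-n_2)+o(1).$$

Therefore $\liminf|V|=2Q(0)\nu/(\ell_1\ell_2)$ as $n_1,n_2\to\infty$. Inserted in (25), this value gives exactly $I_\infty$.

Now take an unbounded sequence of solutions with a fixed flow $I$. By (3), $u$ and $q$ are bounded, and by (22) both $p_e$ tend to infinity. If $u\neq0$, a global phase makes the solution real with $\sigma_1=1$, and boundedness of $q$ forces $\sigma_2=-1$. Then (24) applies. If $u=0$, then (22) gives $|q|\ge|V|+o(1)$. In either case (25) yields $I\ge I_\infty$.

Conversely, let $I>I_\infty$. Choose pairs $(n_1,n_2)\to\infty$ that realize the lower limit of $|V|$. Apply Lemma 1 with $u_-=0$ and $u_+=\sigma_eu$, and multiply the wave on bond $e$ by $\sigma_e(-1)^{n_e}$. For every large pair this gives a continuous family of real solutions, parametrized by $|u|\le U$. Here $U$ is fixed and large.

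By (24) and (25), the smallest flow in the family tends to $I_\infty$. At $u=U$ the flow is at least $kU^2/4>I$. Some member therefore has flow exactly $I$, and a global phase adjusts it to the given input. Its amplitude diverges with $n_1$. This proves Theorem 3(b). ∎

For almost every ratio one has $\nu=0$ [15]. Every nonzero input then has infinitely many solutions, and $I_c(k)=0$ for every $k$. By Hurwitz's theorem $\nu\le1/\sqrt5$, with equality for the golden mean. So on every attractive Y-graph, infinitely many solutions exist above the value of (7) at $\nu^2=1/5$.

## IV. CONCLUSION AND OUTLOOK

The growth of the critical flow found in [2] depends on the absence of traps. Without a trap, uniqueness holds up to flows of order $k^2$. One trap lowers the threshold below $k^{5/3}$ for attractive interaction and makes it exponentially small for repulsive interaction. This happens at all large wave numbers, including those far from any linear resonance.

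The two signs act differently. A repulsive wave can form plateaus separated by kinks, whose slope at a nodal point is almost independent of the bond length. An attractive wave has to fit nearly equal nodal spacings into all bonds of the trap, which is a problem of simultaneous Diophantine approximation.

Several questions remain open. We have not shown that $I_c\asymp k^2$ for every trap-free graph with a branching vertex. The bounds in Theorem 1(b) and (c) use only one trap and need not be sharp when there are several. Finally, the second solution constructed in Sec. II C is strongly nonlinear on the trap, and we have not shown that it connects to the low-intensity branch. Whether it is stable, and how it could be excited, requires a study of the time-dependent equation.

## APPENDIX A: NODAL SPACING OF REAL SOLUTIONS

For $g<0$ put $z=k^2\tau^2$ and $y=w_+\tau^2$. Equation (9) with $w_-=0$ becomes

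$$1=\int_0^\pi\big[z+\tfrac12y(1+\sin^2t)\big]^{-1/2}dt .$$

The right side has negative $y$-derivative. The equation therefore defines a positive analytic function $y(z)$ on $[0,\pi^2)$, with $y(0)=2\varpi^2$. From $p^2=k^2w_++w_+^2/2$ we obtain (10), with $Q=(zy+y^2/2)^{1/2}$.

For $g>0$ put $w_+=k^2(1-\xi)$ with $0<\xi<1$. Then $p=k^2\sqrt{(1-\xi^2)/2}$ and

$$k\tau=\sqrt2\int_0^\pi\frac{dt}{\sqrt{\cos^2t+\xi(1+\sin^2t)}}=\sqrt{\frac8{1+\xi}}\;\mathbf K\Big(\frac{1-\xi}{1+\xi}\Big).$$

Here $\mathbf K(x)=\int_0^{\pi/2}(1-x\sin^2t)^{-1/2}dt$. As $x\to1$,

$$\mathbf K(x)=\tfrac12\ln\frac{16}{1-x}+O\big((1-x)|\ln(1-x)|\big).$$

Hence $\xi=8e^{-k\tau/\sqrt2}(1+o(1))$, which gives the first part of (11).

Differentiating the integral yields $c\le|d(k\tau)/d\xi|\le C/\xi$. Also $|dp/d\xi|=k^4\xi/2p$. Thus $P'\ge ck^3\xi^2\ge c'k^3e^{-\sqrt2k\tau}$. For $k\tau\ge2\pi$ we have $p\ge ck^2$, and so $P'\le Ck^3$.

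## APPENDIX B: PROOF OF LEMMA 2

Let $\psi_n$ be real orthonormal eigenfunctions of $\Gamma$, with eigenvalues $k_n^2$. The number of $k_n$ in any interval of length 2 is at most a constant $N$, by Weyl's law with bounded remainder [17]. The $\psi_n$ are uniformly bounded, since they are normalized sinusoids on each bond.

Consider a solution with $\|\phi\|=R$ and $|f_v|\le f$. Integration by parts shows that its coefficients $\phi_n=\int\phi\psi_n$ satisfy

$$(k_n^2-k^2)\phi_n=-g\int|\phi|^2\phi\,\psi_n-\sum_vf_v\psi_n(v)=O(R^3+f).\tag{B1}$$

On each bond, $\phi$ differs from a free wave by $O(R^3/k)$. For free waves with large $k$, the maximum norm and the $L^2$ norm are equivalent. Hence

$$R\le C(\|\phi\|_2+R^3/k).\tag{B2}$$

Since $|k_n^2-k^2|\ge k|k_n-k|$, we have for $0<D\le k$

$$\sum_{|k_n^2-k^2|\ge D}(k_n^2-k^2)^{-2}\le C/D^2 .\tag{B3}$$

Taking $D=kd$ and combining (B1)–(B3) proves (13).

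For the first statement, let $L$ be a large constant. Put $R_j=(Lf)^{1/3}L^j$ for $j=0,\dots,N$. If $f\le ck^{3/2}$ with $c$ small in terms of $L$, then $LR_j^2\le k$ for all $j$. The $N+1$ windows

$$R_j^2/L<|k_n^2-k^2|<LR_j^2$$

are disjoint and lie in $|k_n-k|\le1$. So one of them contains no eigenvalue. Let $R$ be the corresponding radius. Then $f\le R^3/L$ and $R^3/k\le R/L$.

Suppose that a solution has $\|\phi\|=R$. Write $\phi=\phi^{(0)}+\phi^{(1)}$, where $\phi^{(0)}$ collects the modes with $|k_n^2-k^2|\le R^2/L$. In what follows, $c$ and $C$ do not depend on $L$.

There are at most $N$ modes in $\phi^{(0)}$, so $\|\phi^{(0)}\|\le CR$. By (B1) and (B3) with $D=LR^2$, we have $\|\phi^{(1)}\|_2\le CR/L$. For large $L$, (B2) gives $\|\phi\|_2\ge cR$, and therefore $\int|\phi|^4\ge cR^4$.

Multiply (B1) by $\bar\phi_n$ and sum over the modes of $\phi^{(0)}$. This gives

$$\Big|\int|\phi|^2\phi\,\overline{\phi^{(0)}}\Big|\le\frac{R^2}L\|\phi^{(0)}\|_2^2+Cf\|\phi^{(0)}\|\le\frac{CR^4}L .$$

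The same integral with $\phi^{(1)}$ in place of $\phi^{(0)}$ is at most $CR^3\|\phi^{(1)}\|_2\le CR^4/L$. Adding the two, we obtain

$$cR^4\le\int|\phi|^4\le CR^4/L ,$$

which is false for large $L$. ∎
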